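\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bT}{\boldsymbol\Theta}

\title{A short proof of the consistency of smoothed Fr\'echet means\\ in deformable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigot and Charlier proved deviation bounds for the smoothed Fr\'echet mean of $J$ randomly deformed curves or images sampled at $n$ points, and for the associated estimators of the deformations. A short proof of their general theorem is given. It rests on the triangle inequality for a seminorm and on a one-dimensional Gaussian integral. Under the same assumptions, it removes the square-root terms from the original bounds. The application to shifted curves is also derived, with a correction to its variance term that is shown to be necessary.
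\end{abstract}

\section{Introduction}

\subsection{A deformable model for curves and images}

Curves or images of the same kind often differ in both geometry and intensity, and a plain average blurs the pattern that they share. Bigot and Charlier \cite{BC11} describe such data by the model
\begin{equation}\label{eq:model}
Y_j^\ell=T_{\theta_j^*}f(t_\ell)+T_{\theta_j^*}Z_j(t_\ell)+\sigma\varepsilon_j^\ell,
\qquad j=1,\dots,J,\quad \ell=1,\dots,n.
\end{equation}
The points $t_\ell\in\Omega\subset\R^d$ are fixed, and the mean pattern $f$ lies in a class $\F\subset L^2(\Omega)$. The deformations $T_\theta$ are linear operators on $L^2(\Omega)$ indexed by the cube $\Theta=[-\rho,\rho]^p$. The parameters $\theta_j^*\in\Theta$ are i.i.d.\ with density $g$, the $Z_j$ are i.i.d.\ copies of a centered Gaussian process $Z$, and the $\varepsilon_j^\ell$ are i.i.d.\ standard normal. These three families are independent. Hence, given $\bt^*=(\theta_1^*,\dots,\theta_J^*)$, the noise vectors
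\[
W_j=\big(Y_j^\ell-T_{\theta_j^*}f(t_\ell)\big)_{\ell=1}^n
\]
are independent, centered and Gaussian. The covariance of $W_j$ is $\sigma^2I_n+\Sigma_{\theta_j^*}$, where $\Sigma_\theta$ is the covariance of $(T_\theta Z(t_\ell))_{\ell=1}^n$. The basic example is that of shifted periodic curves, $T_\theta f=f(\cdot-\theta)$.

The main theorem of \cite{BC11} has two parts, numbered 7.1 and 7.2 there. They bound the error made on the deformation parameters and on the mean pattern when the data are smoothed, aligned and averaged. The original proof expands the alignment criterion into its noiseless version and seven remainder terms. It controls the random ones through a concentration lemma for Gaussian quadratic forms, proved by diagonalization, and two corollaries.

The purpose of this note is to show that neither the expansion nor the lemma is needed. The \emph{square root} of the criterion is a seminorm of the smoothed data. Both estimation errors are therefore at most a constant times the smoothing error, for every realization of the noise. Jensen's inequality then reduces the tail of the smoothing error to the identity $\E e^{G^2/4}=\sqrt2$ for a standard normal $G$.

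\subsection{Organization of the paper}

Section \ref{sec:proc} recalls the estimators and discusses earlier work. The assumptions are listed in Section \ref{sec:hyp}, and the main theorem is stated in Section \ref{sec:main}. Sections \ref{sec:shift} and \ref{sec:lower} are complements on shifted curves and on lower bounds, and Section \ref{sec:conc} concludes. The proofs are in the Appendix. The whole proof of the main theorem is Appendix \ref{app:main}, which uses no other part of the Appendix and no result of \cite{BC11}.

\section{The estimating procedure}\label{sec:proc}

\subsection{Smoothing, alignment and averaging}

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|$ for the Euclidean norm. For $J$-tuples of functions or of parameters, put
\[
\|u\|_J^2=\frac1J\sum_{j=1}^J\|u_j\|^2,\qquad |\bt|_J^2=\frac1J\sum_{j=1}^J|\theta_j|^2 .
\]
Each $T_\theta$ has a linear left inverse $\tilde T_\theta$. Fix a smoothing parameter $\lambda$ and a non-random function $S_\lambda:\Omega\to\R^n$, and smooth the $j$-th data vector by $\hat f_j(t)=\langle S_\lambda(t),Y_j\rangle$. Given a constraint set $\bT\subset\Theta^J$, let $\hat\bt$ be any minimizer over $\bT$ of
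\begin{equation}\label{eq:M}
M(\bt)=\frac1J\sum_{j=1}^J\Big\|\tilde T_{\theta_j}\hat f_j-\frac1J\sum_{k=1}^J\tilde T_{\theta_k}\hat f_k\Big\|^2 .
\end{equation}
The smoothed Fr\'echet mean is $\hat f=\frac1J\sum_j\tilde T_{\hat\theta_j}\hat f_j$.

\subsection{Previous work}

The model, the estimators and the assumptions are those of \cite{BC11}, which is the closest work. Its authors later treated planar curves modulo similarities \cite{BC12}. Bigot and Gendre \cite{BG13} obtained minimax rates for shifted curves with $Z=0$, using sample splitting and the Hessian of the criterion. We know of no simplified proof of the general theorem.

The two devices used here are classical in other settings. Comparing a minimizer with the truth by two triangle inequalities is the basic argument of minimum distance estimation \cite{W57}. A Lipschitz property of the square root of an alignment cost is used for Wasserstein variations in \cite{dB19}. The Jensen step is the usual convexity argument for exponential moments, as in the theory of Orlicz norms \cite{V18}. Our contribution is to observe that these two devices suffice for the theorem. The splitting of the error on the mean pattern is a shortened form of the one in \cite{BC11}.

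\section{Identifiability and main assumptions}\label{sec:hyp}

Let $D(\bt)$ be the noiseless criterion, obtained from \eqref{eq:M} by replacing $\hat f_j$ with $T_{\theta_j^*}f$. The four assumptions below are contained in those of \cite[Sections 4.2 and 6]{BC11}. We have only given names to the constants $\alpha,K,L,\kappa$, which are non-random and do not depend on $n$, $J$ or $\lambda$.

\begin{hyp}\label{h:id}
There is $\bt^\circ\in\bT$, depending on $\bt^*$, such that $D(\bt^\circ)=0$ and $D(\bt)\ge\alpha^2|\bt-\bt^\circ|_J^2$ for all $\bt\in\bT$, where $\alpha>0$.
\end{hyp}

The constraint set selects one representative $\bt^\circ$ of the deformations. The corresponding representative of the mean pattern is
\[
f^\circ=\frac1J\sum_{j=1}^J\tilde T_{\theta_j^\circ}T_{\theta_j^*}f .
\]
These are the quantities denoted by $\bt^*_{\bT}$ and $f^*_{\bT}$ in \cite{BC11}.

\begin{hyp}\label{h:op}
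For all $\theta,\theta'\in\Theta$, one has $T_\theta\F\subset\F$ and
\[
\|\tilde T_\theta h\|\le K\|h\|\quad(h\in L^2(\Omega)),\qquad
\|\tilde T_\theta h-\tilde T_{\theta'}h\|\le L|\theta-\theta'|\quad(h\in\F).
\]
\end{hyp}

\begin{hyp}\label{h:smooth}
The integral $V(\lambda)=\int_\Omega|S_\lambda(t)|^2dt$ is finite. Every $h\in\F$ satisfies $\|\langle S_\lambda(\cdot),\mathbf h\rangle-h\|^2\le\kappa B(\lambda)$, where $\mathbf h=(h(t_\ell))_{\ell=1}^n$.
\end{hyp}

\begin{hyp}\label{h:Z}
For all $\theta\in\Theta$, the largest eigenvalue of $\Sigma_\theta$ is at most $\gamma_n$.
\end{hyp}

\section{Consistency in the general case}\label{sec:main}

\begin{theo}\label{th:main}
Consider model \eqref{eq:model} under Assumptions \ref{h:id} to \ref{h:Z}. For $x>0$, let
\begin{equation}\label{eq:r}
r(x)=2\kappa B(\lambda)+(\sigma^2+\gamma_n)V(\lambda)\Big(3+\frac{8x}J\Big).
\end{equation}
Then, for all $n,J\ge1$, with probability at least $1-e^{-x}$,
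\[
|\hat\bt-\bt^\circ|_J^2\le\frac{4K^2}{\alpha^2}\,r(x)
\qquad\text{and}\qquad
\|\hat f-f^\circ\|^2\le K^2\Big(1+\frac{2L}\alpha\Big)^2r(x).
\]
\end{theo}

Theorems 7.1 and 7.2 of \cite{BC11} bound the same two errors, each with probability at least $1-2e^{-x}$, by a constant times
\begin{equation}\label{eq:old}
(\sigma^2+\gamma_n)\big(\sqrt\upsilon+\upsilon\big)+\sqrt{B(\lambda)}+B(\lambda),
\qquad \upsilon=V(\lambda)\Big(1+\frac{4x}J+\sqrt{\frac{4x}J}\Big).
\end{equation}
Since $r(x)\le2\kappa B(\lambda)+3(\sigma^2+\gamma_n)\upsilon$, Theorem \ref{th:main} implies both. It also shows that the terms $\sqrt\upsilon$ and $\sqrt{B(\lambda)}$ can be deleted.

As $r$ is affine in $x$, integrating the tail gives the same bounds in expectation with $r(1)$ in place of $r(x)$. Thus $\hat\bt$ and $\hat f$ are consistent for $\bt^\circ$ and $f^\circ$ as $n\to\infty$, uniformly in $J$, provided that $B(\lambda_n)\to0$ and $(\sigma^2+\gamma_n)V(\lambda_n)\to0$.

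\section{Application to the shifted curves model}\label{sec:shift}

\subsection{Identifiability}

In this section, functions are $1$-periodic, $\Omega=[0,1]$, $t_\ell=\ell/n$, $T_\theta f=f(\cdot-\theta)$ and $\rho<1/4$. Let $c_k(h)=\int_0^1h(t)e^{-2\pi ikt}dt$, and take for $\F$ the Sobolev ball
\[
H_s(A)=\Big\{h:\ \sum_{k\in\mathbb Z}(1+k^2)^s|c_k(h)|^2<A\Big\},\qquad s\ge1 .
\]
The smoother is the Fourier filter $S_\lambda^\ell(t)=\frac1n\sum_{|k|\le\lambda}e^{2\pi ik(t-\ell/n)}$, with an integer $1\le\lambda<n/2$. The constraint set is $\bT_0=\{\bt\in\Theta^J:\sum_j\theta_j=0\}$. Put $\bar\theta=\frac1J\sum_j\theta_j^*$ and $\theta_j^\circ=\theta_j^*-\bar\theta$.

\begin{prop}\label{pr:growth}
Let $\alpha=|c_1(f)|\sin(4\pi\rho)/(2\rho)$. Then $D(\bt^\circ)=0$, and $D(\bt)\ge\alpha^2|\bt-\bt^\circ|_J^2$ for all $\bt\in\bT_0$.
\end{prop}

This is a version of \cite[Proposition 4.1]{BC11}, which assumes $\rho<1/16$.

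\subsection{Estimation of the shifts and of the mean pattern}

\begin{coro}\label{co:shift}
Suppose that $c_1(f)\ne0$, that $g$ is centered with support in $[-\rho/2,\rho/2]$, and that Assumption \ref{h:Z} holds. Let $L=2\pi\sqrt A$, and define $r(x)$ by \eqref{eq:r} with
\[
\kappa B(\lambda)=A(\lambda^{-2s}+\pi^2n^{-2}),\qquad V(\lambda)=(2\lambda+1)/n .
\]
Then, with probability at least $1-3e^{-x}$,
\[
|\hat\bt-\bt^*|_J^2\le\frac{4r(x)}{\alpha^2}+\frac{\rho^2x}{2J},
\qquad
\|\hat f-f\|^2\le2\Big(1+\frac{2L}\alpha\Big)^2r(x)+\frac{L^2\rho^2x}J .
\]
\end{coro}

For $Z=0$ and $\lambda\asymp n^{1/(2s+1)}$, the rate is $n^{-2s/(2s+1)}+J^{-1}$, whereas \eqref{eq:old} leads to $n^{-s/(2s+1)}+J^{-1}$.

\subsection{The role of the perturbations $Z_j$}

Corollary \ref{co:shift} gives Theorems 5.1 and 5.2 of \cite{BC11} with one change. Those statements concern a stationary $Z$ with covariance function $R$, and they have $\int_0^1|R|$ in place of $\gamma_n$. That substitution comes from an eigenvalue bound in \cite[Section 5.1]{BC11} which fails by a factor $n$: if $Z$ is a standard normal constant, then $\int_0^1|R|=1$ while $\Sigma_\theta$ has the eigenvalue $n$.

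As printed, the two statements imply consistency for every stationary $Z$ when $n,J,\lambda\to\infty$ and $\lambda/n\to0$. The next example shows that this is false, so they do need a correction. The general theorem is not affected.

\begin{prop}\label{pr:counter}
Let $f(t)=\sqrt2\cos2\pi t$ and $Z(t)=\sqrt2(\zeta\cos2\pi t+\eta\sin2\pi t)$, with $\zeta,\eta$ independent and standard normal. Let $g$ be centered with support in $[-\rho/4,\rho/4]$. If $n,J\to\infty$ and $\lambda/n\to0$, then neither $\|\hat f-f\|$ nor $|\hat\bt-\bt^*|_J$ tends to $0$ in probability.
\end{prop}

The mechanism is known. Alignment inflates the norm of the mean \cite{DPA17}, and variations in amplitude can mimic variations in time \cite{CP17}. The later paper \cite{BC12} states its hypothesis directly in terms of the largest eigenvalue.

\section{Lower bounds}\label{sec:lower}

The upper bounds do not vanish when $J$ alone grows. For completeness, we include the results of \cite{BC11} which explain this. The first is an instance of the van Trees inequality \cite{GL95}, and we claim no novelty for its proof.

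\begin{prop}\label{pr:lower}
Suppose that $g$ is $C^1$ on $\R^p$ with support in $\Theta$, and that $I_g=\int|\nabla\log g|^2g<\infty$. Suppose that $\Sigma_\theta=\Sigma$ does not depend on $\theta$, and let $s_n^2$ be its smallest eigenvalue. Suppose also that $F(\theta)=(T_\theta f(t_\ell))_{\ell=1}^n$ is $C^1$, with $n^{-1}|\partial_kF|^2\le C$ on $\Theta$ for $k=1,\dots,p$. Then every estimator $\check\bt$ satisfies
\[
\E|\check\bt-\bt^*|_J^2\ge\beta_n:=\Big(\frac{nC}{\sigma^2+s_n^2}+I_g\Big)^{-1}.
\]
\end{prop}

This is the bound of \cite[Theorems 3.1--3.3]{BC11}. There $C$ is introduced as a bound on a squared $L^2(\Omega)$ norm, but it is the discrete bound above that is used in the proof. For shifts, one can take $C=\|f'\|_\infty^2$.

\begin{prop}\label{pr:ideal}
In the setting of Section \ref{sec:shift}, suppose that $c_1(f)\neq0$, that $g$ is centered, and that the hypotheses of Proposition \ref{pr:lower} hold. Then $\tilde f=\frac1J\sum_jf(\cdot-\theta_j^*+\hat\theta_j)$ satisfies
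\[
\E\|\tilde f-f\|\ge\frac{\alpha^2}{2\|f\|}\Big(\beta_n-\frac{\rho^2}J\Big).
\]
\end{prop}

For large $J$, this gives \cite[Theorem 5.3]{BC11}, whose proof also uses that $c_1(f)\ne0$ and that $g$ is centered.

\section{Conclusion and perspectives}\label{sec:conc}

The consistency of smoothed Fr\'echet means is a deterministic stability property: alignment and averaging multiply the smoothing error by at most a constant. Any tail bound for that error, under Gaussian noise or not, therefore transfers to both estimators. The argument does not exploit the cancellation of noise between curves. It would be of interest to know whether an equally short one gives the finer rates of \cite{BG13} for general deformations.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

Put $h=(h_j)_{j}$ with $h_j=T_{\theta_j^*}f\in\F$, put $\hat h=(\hat f_j)_j$, and let $\Delta=\|\hat h-h\|_J$ be the smoothing error.

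\paragraph{The deformation parameters.}
Let $\Pi$ subtract from a $J$-tuple of functions its average. This is an orthogonal projection for $\|\cdot\|_J$. Hence, for each $\bt\in\Theta^J$,
\[
N_{\bt}(u)=\big\|\Pi\,(\tilde T_{\theta_j}u_j)_j\big\|_J
\]
is a seminorm, and $N_{\bt}(u)\le K\|u\|_J$. By definition, $M(\bt)=N_{\bt}(\hat h)^2$ and $D(\bt)=N_{\bt}(h)^2$. The triangle inequality gives $|\sqrt M-\sqrt D|\le K\Delta$ on $\Theta^J$. By Assumption \ref{h:id} and the minimality of $\hat\bt$,
\begin{equation}\label{eq:theta}
\alpha|\hat\bt-\bt^\circ|_J\le\sqrt{D(\hat\bt)}\le\sqrt{M(\hat\bt)}+K\Delta\le\sqrt{M(\bt^\circ)}+K\Delta\le2K\Delta ,
\end{equation}
where the last step uses $D(\bt^\circ)=0$.

\paragraph{The mean pattern.}
We have
\[
\hat f-f^\circ=\frac1J\sum_j\tilde T_{\hat\theta_j}(\hat f_j-h_j)+\frac1J\sum_j(\tilde T_{\hat\theta_j}-\tilde T_{\theta_j^\circ})h_j .
\]
Assumption \ref{h:op}, the Cauchy--Schwarz inequality and \eqref{eq:theta} give
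\begin{equation}\label{eq:f}
\|\hat f-f^\circ\|\le K\Delta+L|\hat\bt-\bt^\circ|_J\le K(1+2L/\alpha)\Delta .
\end{equation}

\paragraph{The smoothing error.}
It remains to show that $\P(\Delta^2>r(x))\le e^{-x}$. We work conditionally on $\bt^*$. Let $\xi_j(t)=\langle S_\lambda(t),W_j\rangle$. Then $\hat f_j-h_j-\xi_j=\langle S_\lambda,\mathbf h_j\rangle-h_j$, so Assumption \ref{h:smooth} gives
\[
\Delta^2\le2\kappa B(\lambda)+2\|\xi\|_J^2 .
\]
Put $v=(\sigma^2+\gamma_n)V(\lambda)$. If $v=0$, then $\xi=0$ and we are done. Otherwise, Assumption \ref{h:Z} lets us write $\xi_j(t)=(\sigma^2+\gamma_n)^{1/2}|S_\lambda(t)|\,G_j(t)$, where each $G_j(t)$ is centered normal with variance at most $1$. Thus $\|\xi_j\|^2/v=\int G_j^2\,d\mu$ for the probability measure $\mu(dt)=|S_\lambda(t)|^2dt/V(\lambda)$. By Jensen's inequality,
\[
\E\,e^{\|\xi_j\|^2/(4v)}\le\int_\Omega\E\,e^{G_j(t)^2/4}\,\mu(dt)\le\sqrt2 .
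\]
The $\xi_j$ are independent, so $\E\,e^{J\|\xi\|_J^2/(4v)}\le2^{J/2}$. Markov's inequality yields
\[
\P\Big(\|\xi\|_J^2>v\big(2\log2+4x/J\big)\Big)\le e^{-x}.
\]
As $4\log2<3$, we get $\P(\Delta^2>r(x))\le e^{-x}$. Together with \eqref{eq:theta} and \eqref{eq:f}, this proves the theorem. \qed

\section{Proof of the results in Section \ref{sec:shift}}

\subsection{Proof of Proposition \ref{pr:growth}}

Let $u_j=\theta_j-\theta_j^*$. For $\bt=\bt^\circ$ the $u_j$ are all equal, so $D(\bt^\circ)=0$. For $\bt\in\bT_0$, write the variance as a sum over pairs and keep one term in Parseval's identity:
\[
D(\bt)=\frac1{2J^2}\sum_{j,k}\|f(\cdot+u_j)-f(\cdot+u_k)\|^2\ge\frac{|c_1(f)|^2}{2J^2}\sum_{j,k}4\sin^2\pi(u_j-u_k).
\]
Here $|u_j-u_k|\le4\rho<1$, and $\sin\pi y\ge y\sin(4\pi\rho)/(4\rho)$ on $[0,4\rho]$ by concavity. Therefore $D(\bt)\ge\alpha^2\frac1J\sum_j(u_j-\bar u)^2$, where $\bar u$ is the average of the $u_j$. Finally $\bar u=-\bar\theta$, so $u_j-\bar u=\theta_j-\theta_j^\circ$. \qed

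\subsection{Proof of Corollary \ref{co:shift}}

The support condition gives $\bt^\circ\in\bT_0$, so Assumption \ref{h:id} follows from Proposition \ref{pr:growth}. Shifts are isometries which preserve $H_s(A)$, and $\|h'\|\le2\pi\sqrt A$ on this ball. Hence Assumption \ref{h:op} holds with $K=1$ and $L=2\pi\sqrt A$. Assumption \ref{h:smooth} is Lemma \ref{le:filter}, and so Theorem \ref{th:main} applies.

Since $\hat\bt-\bt^\circ$ has sum zero and $f^\circ=f(\cdot-\bar\theta)$,
\begin{equation}\label{eq:pyth}
|\hat\bt-\bt^*|_J^2=|\hat\bt-\bt^\circ|_J^2+\bar\theta^2,\qquad\|f^\circ-f\|\le L|\bar\theta| .
\end{equation}
Hoeffding's inequality \cite{H63}, for independent centered variables in an interval of length $\rho$, states that $\P(|\bar\theta|\ge y)\le2e^{-2Jy^2/\rho^2}$. Take $y^2=\rho^2x/(2J)$ and use a union bound. \qed

\subsection{Proof of Proposition \ref{pr:counter}}

Let $\phi_j=f+Z_j$, and let $\zeta_j,\eta_j$ be the coefficients of $Z_j$. The filter reproduces the first harmonic exactly. Hence $\hat f_j=\phi_j(\cdot-\theta_j^*)+e_j$, with $\E\|e\|_J^2=\sigma^2(2\lambda+1)/n\to0$.

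Write $\hat f_{\bt}=\frac1J\sum_j\hat f_j(\cdot+\theta_j)$. Shifts are isometries, so $M(\bt)=\frac1J\sum_j\|\hat f_j\|^2-\|\hat f_{\bt}\|^2$, and $\hat\bt$ maximizes $\|\hat f_{\bt}\|$ over $\bT_0$. As $\|f\|=1$, every $\bt\in\bT_0$ satisfies, with $u_j=\theta_j-\theta_j^*$,
\[
\|\hat f\|\ge\langle\hat f_{\bt},f\rangle_{L^2}\ge\frac1J\sum_j\big[(1+\zeta_j)\cos2\pi u_j+\eta_j\sin2\pi u_j\big]-\|e\|_J .
\]
Take $\delta=\rho/4$, $w_j=\theta_j^*+\delta\operatorname{sign}(\eta_j)$ and $\theta_j=w_j-\bar w$, where $\bar w$ is the average of the $w_j$. Then $\bt\in\bT_0$. By the law of large numbers, $\bar w\to0$ and the right-hand side tends in probability to
\[
\cos2\pi\delta+\sqrt{2/\pi}\,\sin2\pi\delta .
\]
This exceeds $1$ because $\tan\pi\delta<\tan(\pi/16)<\sqrt{2/\pi}$. Thus $\hat f$ does not converge to $f$.

Next, $\|\phi_j(\cdot+y)-\phi_j\|\le2\pi|y|\,\|\phi_j\|$, so
\[
\|\hat f\|\le\Big\|\frac1J\sum_j\phi_j\Big\|+2\pi\|\phi\|_J\,|\hat\bt-\bt^*|_J+\|e\|_J .
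\]
The first term tends to $1$ and $\|\phi\|_J^2\to3$. If $|\hat\bt-\bt^*|_J$ tended to $0$ in probability, this would contradict the lower bound on $\|\hat f\|$. \qed

\section{Proof of the results in Section \ref{sec:lower}}

\subsection{Proof of Proposition \ref{pr:lower}}

Projecting $\check\bt$ onto $\Theta^J$ does not increase the error, so we may assume that it is bounded. Let $q(y,\bt)$ be the joint density of the data and $\bt^*$. Fix $j,k$, and let $\partial$ be the derivative in the coordinate $\theta_j^k$. The score is
\[
U=\partial\log q=\partial_kF(\theta_j^*)^\top(\sigma^2I_n+\Sigma)^{-1}W_j+\partial_k\log g(\theta_j^*).
\]
The first term is centered given $\bt^*$, so $\E U^2\le nC/(\sigma^2+s_n^2)+I_g=1/\beta_n$. As a function of $\bt$, the density $q$ is $C^1$ with compact support, and $\partial q=0$ wherever $q=0$. Integration by parts gives
\[
\E\big[(\check\theta_j^k-\theta_j^{*k})U\big]=\iint\big(\check\theta_j^k(y)-\theta_j^k\big)\,\partial q\,d\bt\,dy=\iint q\,d\bt\,dy=1 .
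\]
By the Cauchy--Schwarz inequality, $\E(\check\theta_j^k-\theta_j^{*k})^2\ge\beta_n$. Sum over $k$ and average over $j$. \qed

\subsection{Proof of Proposition \ref{pr:ideal}}

Since shifts are isometries, $\|\tilde f\|\le\|f\|$ and $D(\hat\bt)=\|f\|^2-\|\tilde f\|^2\le2\|f\|\,\|\tilde f-f\|$. By Proposition \ref{pr:growth} and the identity in \eqref{eq:pyth}, $D(\hat\bt)\ge\alpha^2(|\hat\bt-\bt^*|_J^2-\bar\theta^2)$. Take expectations, and use Proposition \ref{pr:lower} and $\E\bar\theta^2\le\rho^2/J$. \qed

\section{A technical lemma on the Fourier filter}

\begin{lemma}\label{le:filter}
For the filter of Section \ref{sec:shift}, $V(\lambda)=(2\lambda+1)/n$. Moreover, every $h\in H_s(A)$ with $s\ge1$ satisfies $\|\langle S_\lambda,\mathbf h\rangle-h\|^2\le A(\lambda^{-2s}+\pi^2n^{-2})$.
\end{lemma}

\begin{proof}
Each of the $n$ components of $S_\lambda$ has squared norm $(2\lambda+1)/n^2$, which gives $V(\lambda)$. The Fourier series of $h$ converges absolutely, so the $k$-th coefficient of $\langle S_\lambda,\mathbf h\rangle$ is $\sum_mc_{k+mn}(h)$ for $|k|\le\lambda$. Therefore
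\[
\|\langle S_\lambda,\mathbf h\rangle-h\|^2=\sum_{|k|>\lambda}|c_k(h)|^2+\sum_{|k|\le\lambda}\Big|\sum_{m\ne0}c_{k+mn}(h)\Big|^2 .
\]
The first sum is at most $A\lambda^{-2s}$. In the second, $|k+mn|\ge(|m|-\frac12)n$, so $\sum_{m\ne0}(k+mn)^{-2}\le\pi^2n^{-2}$. The integers $k+mn$ are distinct. By the Cauchy--Schwarz inequality, the second sum is thus at most $\pi^2n^{-2}\sum_ll^2|c_l(h)|^2\le\pi^2An^{-2}$.
\end{proof}

\begin{thebibliography}{dBGLL19}

\bibitem[BC11a]{BC11}
J.~Bigot and B.~Charlier. On the consistency of Fr\'echet means in deformable models for curve and image analysis. \emph{Electron. J. Statist.}, 5:1054--1089, 2011. arXiv:1010.0427.

\bibitem[BC11b]{BC12}
J.~Bigot and B.~Charlier. Consistent estimation of a mean planar curve modulo similarities. arXiv:1110.5415, 2011.

\bibitem[BG13]{BG13}
J.~Bigot and X.~Gendre. Minimax properties of Fr\'echet means of discretely sampled curves. \emph{Ann. Statist.}, 41(2):923--956, 2013.

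\bibitem[CP17]{CP17}
A.~Chakraborty and V.~M. Panaretos. Functional registration and local variations: identifiability, rank, and tuning. arXiv:1702.03556, 2017.

\bibitem[dBGLL16]{dB19}
E.~del Barrio, P.~Gordaliza, H.~Lescornel and J.-M. Loubes. Central limit theorem and bootstrap procedure for Wasserstein's variations with an application to structural relationships between distributions. arXiv:1611.04323, 2016.

\bibitem[DPA17]{DPA17}
L.~Devilliers, X.~Pennec and S.~Allassonni\`ere. Inconsistency of template estimation with the Fr\'echet mean in quotient space. arXiv:1703.01232, 2017.

\bibitem[GL95]{GL95}
R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.

\bibitem[Hoe63]{H63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

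\bibitem[Ver18]{V18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wol57]{W57}
J.~Wolfowitz. The minimum distance method. \emph{Ann. Math. Statist.}, 28:75--88, 1957.

\end{thebibliography}

\end{document}
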